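\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\QI}{\mathrm{QI}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\wCas}{\mathrm{wCas}}
\newcommand{\SQHT}{\mathrm{SQHT}}
\newcommand{\Bel}{\mathrm{Bel}}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\nn}{\neg\neg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Intermediate Logics that Characterize\\ First-Order Answer Sets}
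\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The answer sets of a finite propositional theory are its safe beliefs in intuitionistic logic, and every proper intermediate logic gives the same result. Osorio, Navarro and Arrazola posed the problem of extending this characterization to arbitrary first-order theories. We determine exactly which logics provide the extension. Over countable domains, with the $\omega$-rule, the safe beliefs of an intermediate predicate logic are the answer sets if and only if the logic contains Casari's formula and is contained in the static quantified logic of here-and-there. Intuitionistic logic is not one of these logics.

The propositional invariance theorem turns into its opposite. When intermediate propositional logics are extended by the intuitionistic quantifier rules, no two of them have the same safe beliefs, and none yields the answer sets. For Pearce's completions, two such logics agree exactly when they become equal after adding weak excluded middle. We also treat minimal models, finitary proofs and uncountable domains. Finally, we give four postulates that determine the answer set semantics uniquely exactly when Casari's formula is available.
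\end{abstract}

\section{Introduction}

In Answer Set Programming (ASP) a problem is described by a theory, and its solutions are the answer sets, or stable models, of that theory. The semantics is nonmonotonic, but it can be explained in terms of monotonic logic. \citet{Pea99} characterized the answer sets of disjunctive programs by intuitionistic provability. \citet{ONA04} extended this to programs with nested expressions. They assume $\neg a$ for the atoms outside a set $M$ and $\nn a$ for the atoms inside it. Then $M$ is an answer set exactly when the program, with these assumptions, is consistent and proves every atom of $M$. In this case the assumptions are \emph{safe} to believe. The result holds for all finite propositional theories, and any proper intermediate logic can replace intuitionistic logic in it \citep{ONA05}.

In their conclusions, \citet{ONA04} propose a generalization to arbitrary first-order theories. Answer sets of such theories now have a standard definition, by means of minimal models \citep{PV08,FLL11,Tru12}. We ask which logics characterize them by provability. Our first main result is the complete answer:
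\begin{quote}\it
Over countable domains, the safe beliefs of an intermediate predicate logic are the answer sets if and only if the logic lies between Casari's logic and the static quantified logic of here-and-there.
\end{quote}
Proofs here may use the $\omega$-rule, which expresses that the domain is fixed.

Consider, for instance, the sentence
\[
\kappa \;=\; \forall x\,\bigl((p(x)\to\forall y\,p(y))\to\forall y\,p(y)\bigr).
\]
Its only answer set makes $p$ true everywhere. Over a finite domain, intuitionistic logic derives $\forall y\,p(y)$ from $\kappa$, treating one element at a time. Over an infinite domain it does not. The missing implication $\kappa\to\forall y\,p(y)$ is Casari's formula. Our theorem says that this one example is the entire obstruction: a sound logic that handles $\kappa$ handles every first-order theory.

One might hope to repair the characterization by choosing a stronger propositional logic. Our second main result shows that this never works, and that every such choice changes the semantics:
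\begin{quote}\it
Distinct intermediate propositional logics define distinct safe beliefs for first-order theories, and none of them defines the answer sets.
\end{quote}
Thus the single semantics of the propositional case splits into continuum many, ordered exactly as the logics are. Both results have exact counterparts for Pearce's completions, in which arbitrary negated sentences may be assumed.

Section~\ref{back} fixes the definitions. Section~\ref{char} presents the characterization, and Section~\ref{sep} the separation of logics. Section~\ref{min} deals with minimal models. Section~\ref{cons} gives a version without infinitary rules, a version for domains of any cardinality, and a uniqueness theorem for the answer set semantics. Section~\ref{concl} discusses related work. The proofs are collected in the appendix.

\section{Background}\label{back}

\subsection{First-Order Theories}

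Formulas are built with $\land,\lor,\to,\bot,\forall,\exists$. The symbols $\neg,\top,\leftrightarrow$ are the usual abbreviations. A \emph{rule} $G\leftarrow F$ stands for the universal closure of $F\to G$.

A signature has countably many function symbols and \emph{built-in} predicates, and finitely many \emph{intensional} predicates. Equality, if present, is built in. A \emph{base} is a classical structure for the function symbols and the built-in predicates. A Herbrand universe and the integers with their arithmetic are typical examples. A base is \emph{pure} if it has neither function symbols nor built-in predicates.

Given a base with domain $D$, sentences may contain names for the elements of $D$, and we identify a closed term with the name of its value. A \emph{theory} is any set of sentences. An \emph{atom} is a sentence $p(\bar d)$ with $p$ intensional. For a set $M$ of atoms, $\wt M$ is the set of all other atoms, and $\neg M=\{\neg a: a\in M\}$. We write $M\models F$ for classical truth in the base expanded by $M$.

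\subsection{Answer Sets}

Let $H\subseteq M$ be sets of atoms. An atom holds in the pair $(H,M)$ if it belongs to $H$. Built-in predicates are evaluated in the base. The clauses for $\bot,\land,\lor,\forall,\exists$ are the classical ones, and
\[
(H,M)\models F\to G \quad\text{iff}\quad M\models F\to G \text{ and } \bigl((H,M)\not\models F \text{ or } (H,M)\models G\bigr).
\]
If $(H,M)\models F$, then $M\models F$, and the converse holds when $H=M$.

\begin{definition}[\citealp{PV08,FLL11}]
A set $M$ is an \emph{answer set} of $T$ if $M\models T$ and there is no $H\subsetneq M$ with $(H,M)\models T$.
\end{definition}

We write $\tau$ for the conjunction of the sentences $\forall\bar x\,(p(\bar x)\lor\neg p(\bar x))$ over all intensional predicates $p$. Thus $(H,M)\models\tau$ if and only if $H=M$.

\subsection{Intermediate Logics}

An \emph{intermediate predicate logic} is a set of formulas, written with predicate letters and variables, that lies between the intuitionistic and the classical theorems and is closed under modus ponens, generalization and substitution. For an intermediate propositional logic $X$, we write $\Q X$ for the least intermediate predicate logic containing $X$. In particular, $\QI$ is intuitionistic predicate logic.

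The propositional logic $\KC$ is axiomatized by weak excluded middle, $\neg F\lor\nn F$. The three-valued G\"odel logic $\G_3$ is axiomatized by $F\lor(F\to G)\lor\neg G$. It contains $\KC$ and every other nonclassical intermediate propositional logic. The logic $\SQHT$ consists of the formulas true in all pairs $(H,M)$. It contains $\Q\G_3$.

The logics $\Cas$ and $\wCas$ are obtained from $\QI$ by adding, respectively,
\[
\kappa\to\forall y\,p(y) \qquad\text{and}\qquad \kappa\land\nn\forall y\,p(y)\to\forall y\,p(y).
\]
The first of these is Casari's formula \citep[see][]{EJP00,BBI}. It holds in every Kripke model without infinite ascending chains. Indeed, suppose that a world is maximal among those forcing $\kappa$ but not $\forall y\,p(y)$. Then some $p(d)$ fails there, while $p(d)\to\forall y\,p(y)$ holds, which contradicts $\kappa$. Hence $\QI\subseteq\wCas\subseteq\Cas\subseteq\SQHT$.

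\subsection{Notation and General Definitions}

Fix a base and an intermediate predicate logic $L$. An \emph{instance} of $L$ is a sentence obtained from a member of $L$ by substituting formulas for predicate letters and names for free variables. A set of sentences is \emph{$L$-closed} if it contains all instances of $L$ and is closed under modus ponens and the two \emph{$\omega$-rules}
\[
\frac{C\to F(d)\quad\text{for all } d\in D}{C\to\forall x\,F(x)}
\qquad\qquad
\frac{F(d)\to C\quad\text{for all } d\in D}{\exists x\,F(x)\to C}.
\]
We write $T\vdash_L F$ if $F$ belongs to the least $L$-closed set containing $T$ and all built-in literals true in the base. If $\Theta$ is $L$-closed, so is $\{F: G\to F\in\Theta\}$. Hence the deduction theorem holds. As in \citet{ONA04}, $T\Vdash_L U$ means that $T\nvdash_L\bot$ and $T\vdash_L F$ for every $F\in U$. Over a finite base the $\omega$-rules just turn quantifiers into conjunctions and disjunctions, as grounding does.

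We use three standard soundness facts.
\begin{itemize}
\item The sentences true in $M$ form an $L$-closed set.
\item If $L\subseteq\SQHT$, so do the sentences true in $(H,M)$.
\item Let a Heyting algebra validate $X$. Give the atoms values in it, and give built-in atomic sentences the values $0$ and $1$ according to the base. Suppose that every sentence receives a value when quantifiers are read as infima and suprema. Then the sentences of value $1$ form a $\Q X$-closed set \citep{RS63}.
\end{itemize}
For a Heyting algebra $\bA$, we write $\bA^+$ for $\bA$ with a new least element added.

\section{Characterization of Answer Sets}\label{char}

Put $\Bel(M)=\neg\wt M\cup\nn M$, and let $\Neg(M)$ be the set of all negated sentences true in $M$.

\begin{definition}
A set $M$ of atoms is \emph{$L$-safe} for $T$ if $T\cup\Bel(M)\Vdash_L M$. It is an \emph{$L$-completion} of $T$ if $T\cup\Neg(M)\Vdash_L M$.
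\end{definition}

The first notion is that of \citet{ONA04}. The second is that of Pearce \citeyearpar[see][]{Pea06}, with a complete theory represented by its atoms. Every safe set is a completion. The two examples below show that the propositional theorem does not carry over to either notion.

\begin{example}\label{cofinite}
Let $M$ be the set of all atoms $p(n)$ over the base $\mathbb N$. Then $M\models\kappa$. If $H\subsetneq M$ and $p(n)\notin H$, then $(H,M)$ satisfies $p(n)\to\forall y\,p(y)$ but not $\forall y\,p(y)$. So $M$ is an answer set of $\{\kappa\}$.

Consider the complete Heyting algebra consisting of $\emptyset$ and the cofinite subsets of $\mathbb N$. It validates $\G_3$, because $U\cup(U\to V)=\mathbb N$ whenever $V\neq\emptyset$. Give $p(n)$ the value $\mathbb N\setminus\{n\}$. Then $\forall y\,p(y)$ has value $\emptyset$, while $\kappa$ and every $\nn p(n)$ have value $\mathbb N$. Hence $M$ is not safe even in $\Q\G_3$.
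\end{example}

\begin{example}\label{pigeon}
The failure does not depend on negation or on embedded implications. Over $(\mathbb N,<,\le)$, consider the program
\[
\begin{array}{l@{\qquad\qquad}l}
a(x)\lor b(x). & w\leftarrow\forall x\,\exists y\,(x<y\land a(y)).\\[2pt]
a(x)\land b(x)\leftarrow w. & w\leftarrow\exists x\,\forall y\,(y\le x\lor b(y)).
\end{array}
\]
If the first rule holds, then $a$ holds infinitely often or $b$ holds from some point on. So the set $M$ of all atoms is the only answer set.

Let $\bA$ be the algebra of open subsets of the Cantor space $2^{\mathbb N}$, and work in $\bA^+$. Give $a(n)$ the value $\{\alpha:\alpha(n)=0\}$, give $b(n)$ its complement, and give $w$ the value $\emptyset$. Both bodies on the right have value $\emptyset$, since the sets they describe have empty interior. So all four rules have value $1$. The sentences true in $M$ are exactly those with a value in $\bA$, so the members of $\Neg(M)$ have value $1$ too. As $w$ does not, $M$ is not a $\QI$-completion.
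\end{example}

Our first main result identifies the logics for which the characterization does hold.

\begin{theorem}\label{main}
Let $L$ be an intermediate predicate logic.
\begin{enumerate}
\item[(i)] The $L$-safe sets coincide with the answer sets, for all theories over all countable bases, if and only if $\Cas\subseteq L\subseteq\SQHT$.
\item[(ii)] The $L$-completions coincide with the answer sets, for all theories over all countable bases, if and only if $\wCas\subseteq L\subseteq\SQHT$.
\end{enumerate}
In both parts, if $L$ is outside the interval, the coincidence fails for a single sentence.
\end{theorem}

We outline the proof. A model $M$ of $T$ is safe exactly when $T\cup\Bel(M)$ proves $\tau$. If it does not, we look for a maximal theory omitting $\tau$, whose atoms should form a set $H\subsetneq M$ with $(H,M)\models T$. The difficulty is that this theory may contain every $F(d)$ and still omit $\forall x\,F(x)$. The following principle prevents that.

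\begin{definition}
A set of sentences \emph{shifts at} a sentence $t$ if, for every formula $F(x)$, it contains
\[
\forall x\,\bigl((F\to t)\to t\bigr)\land(t\leftrightarrow\forall x\,F)\;\to\; t. \tag{$*$}
\]
\end{definition}

For $t=\bot$ this is the double negation shift. Replacing $\bot$ by another sentence is the idea behind the translation of \citet{Fri78}.

\begin{lemma}\label{shift}
If $\Cas\subseteq L$, every $L$-closed set shifts at every sentence and contains $\nn\tau$. If $\wCas\subseteq L$, every $L$-closed set containing $\nn t$ shifts at $t$.
\end{lemma}

\begin{lemma}\label{sat}
Let $D$ be countable. Let $\Theta$ be an $L$-closed set that shifts at $t$, with $t\notin\Theta$. Then there is a set $\Delta\supseteq\Theta$, closed under modus ponens and with $t\notin\Delta$, such that:
\begin{enumerate}
\item[(1)] for every sentence $F$, either $F\in\Delta$ or $F\to t\in\Delta$;
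\item[(2)] if $\exists x\,F\in\Delta$, then $F(d)\in\Delta$ for some $d$;
\item[(3)] if $t\to\forall x\,F\in\Delta$ and $F(d)\in\Delta$ for all $d$, then $\forall x\,F\in\Delta$.
\end{enumerate}
\end{lemma}

Condition (3) has an extra hypothesis. For $t=\tau$, however, the beliefs supply this hypothesis for every sentence true in $M$, and they refute every sentence false in $M$. This turns out to be enough.

\begin{lemma}\label{truth}
Let $\Delta$ be as in Lemma~\ref{sat} with $t=\tau$, and let it contain the true built-in literals. Suppose that $\tau\to F\in\Delta$ whenever $M\models F$, and that $\neg F\in\Delta$ whenever $M\not\models F$. Let $H$ be the set of atoms in $\Delta$. Then $H\subsetneq M$, and $\Delta$ is the set of sentences true in $(H,M)$.
\end{lemma}

For the converse, a logic that makes the answer set of $\kappa$ safe derives Casari's formula with the $\omega$-rules. The next lemma removes these rules from the derivation.

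\begin{lemma}\label{conserv}
Over an infinite pure base, if $F$ has no names and $\vdash_L F$, then $F\in L$.
\end{lemma}

\section{Dependence on the Logic}\label{sep}

For finite propositional theories, all nonclassical intermediate logics have the same safe sets. Our second main result shows that first-order safe sets determine the logic completely.

\begin{theorem}\label{separation}
Let $X$ and $Y$ be intermediate propositional logics, and fix any countably infinite base.
\begin{enumerate}
\item[(i)] Every $\Q X$-safe set of a theory is $\Q Y$-safe for that theory if and only if $X\subseteq Y$.
\item[(ii)] Every $\Q X$-completion of a theory is a $\Q Y$-completion of that theory if and only if $X+\KC\subseteq Y+\KC$.
\end{enumerate}
In both parts, if the inclusion of logics fails, a single sentence witnesses the failure.
\end{theorem}

The witness is explicit. Given $\theta(q_1,\dots,q_m)$ in $X\setminus Y$, take binary intensional predicates $p_1,\dots,p_m$ and put
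\[
\sigma_\theta=\forall z\;\theta\bigl(\forall y\,p_1(z,y),\dots,\forall y\,p_m(z,y)\bigr),
\qquad T_\theta=\{\sigma_\theta\to\tau\}.
\]
The logic $\Q X$ proves $\sigma_\theta$, so the set of all atoms is $\Q X$-safe for $T_\theta$. To show that it is not $\Q Y$-safe, we need an algebra for $Y$ in which $\sigma_\theta$ has value $0$.

A countermodel to $\theta$ gives much less: it only gives $\theta$ a value other than $1$. Moreover, we cannot complete the algebra, since a completion need not validate $Y$. We therefore place one copy of the countermodel at each rational number. This leads to the following lemma.

\begin{lemma}\label{algebra}
Let $\bB$ be a non-Boolean Heyting algebra generated by $b_1,\dots,b_m$, and take a base with domain $\QQ$. There are a subalgebra $\bA$ of $\bB^{\QQ}$ and values in $\bA$ for the atoms $p_i(z,y)$ such that the following hold, whether sentences are evaluated in $\bA$ or in $\bA^+$.
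\begin{enumerate}
\item[(a)] Every sentence has a value.
\item[(b)] Every $\nn p_i(z,y)$ has value $1$.
\item[(c)] The value of $\forall y\,p_i(z,y)$ is a function $a_{i,z}\in\bA$ with $a_{i,z}(z)=b_i$.
\item[(d)] If the value of each $F(z)$ is a function $h_z\in\bA$ with $h_z(z)\neq1$, then the value of $\forall z\,F(z)$ is the least element of $\bA$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{noprop}
There is no intermediate propositional logic $X$ whose $\Q X$-safe sets are the answer sets over all countable bases. The $\Q X$-completions are the answer sets over all countable bases if and only if $X+\KC=\G_3$.
\end{corollary}

There are continuum many intermediate propositional logics \citep{Jan68}. Theorem~\ref{separation} therefore gives continuum many different semantics of safe beliefs. Those coming from nonclassical logics all agree on finite propositional theories.

\section{Answer Sets and Minimal Models}\label{min}

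A \emph{min-answer set} is an answer set that is also minimal, under inclusion, among the classical models over the same base. \citet{ONA04} showed that dropping the doubly negated assumptions characterizes the min-answer sets of programs with nested expressions. This extends to the whole interval of Theorem~\ref{main}.

\begin{theorem}\label{minimal}
Let $\Cas\subseteq L\subseteq\SQHT$, and let $T$ be a theory over a countable base. Then $M$ is a min-answer set of $T$ if and only if $T\cup\neg\wt M\Vdash_L M$.
\end{theorem}

\section{Applications and Consequences}\label{cons}

\subsection{Finitary Proofs}

To verify a program, one often shows that every structure satisfying some first-order specification is an answer set. For such statements ordinary finite proofs suffice, whatever the cardinality of the structures.

For each intensional predicate $p$, take a built-in predicate $\hat p$ of the same arity. A base then describes the set $M$ of those atoms $p(\bar d)$ for which $\hat p(\bar d)$ is true. Let $\Lambda$ consist of the universal closures of
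\begin{itemize}
\item $\hat p(\bar x)\leftrightarrow\nn p(\bar x)$, for each intensional $p$;
\item $G\lor\neg G$, for each formula $G$ without names or intensional predicates;
\item the equality axioms, if equality is present.
\end{itemize}

\begin{theorem}\label{finitary}
Let $\Cas\subseteq L\subseteq\SQHT$. Let $T$ and $\Gamma$ be theories without names, with no intensional predicates in $\Gamma$. Suppose that every base satisfying $\Gamma$ describes a model of $T$. Then every such base describes an answer set of $T$ if and only if $\tau$ has an ordinary finite proof in $L$ from $T\cup\Gamma\cup\Lambda$.
\end{theorem}

\subsection{Uncountable Domains}

Countability cannot be dropped from Theorem~\ref{main}, but one more rule removes the restriction. It is a form of the distributivity axiom of infinitary here-and-there logic \citep{HLPV17}.
\begin{quote}
\emph{Case rule.} If $T\cup\{F(\bar d):\bar d\in Z\}\cup\{G(\bar d):\bar d\in D^n\setminus Z\}$ derives $C$ for every $Z\subseteq D^n$, then $T$ derives $\forall\bar x\,(F\lor G)\to C$.
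\end{quote}
Let $\vdash^+_L$ be the least relation that satisfies this rule together with the closure conditions defining $\vdash_L$.

\begin{theorem}\label{uncountable}
\begin{enumerate}
\item[(i)] There is a finite theory, over a base of cardinality $\aleph_1$, with an answer set that is not $L$-safe for any $L\subseteq\SQHT$.
\item[(ii)] Let $\Cas\subseteq L\subseteq\SQHT$. Over any base, $M$ is an answer set of $T$ if and only if $T\cup\Bel(M)\Vdash^+_L M$.
\end{enumerate}
\end{theorem}

\subsection{Uniqueness of the Semantics}

Safe sets and answer sets are the two extreme ways of extending the least model semantics while respecting a given logic.

\begin{definition}
An \emph{$L$-semantics} assigns to each theory $T$ over a countable base a set $S(T)$ of models of $T$, subject to four postulates.
\begin{enumerate}
\item[(S1)] Theories that derive each other in $\vdash_L$ have the same value of $S$.
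\item[(S2)] If $M\in S(T)$ and $M\models U$, then $M\in S(T\cup U)$.
\item[(S3)] If $U$ consists of constraints $\neg a$ and $\nn a$ on atoms, then $S(T\cup U)\subseteq S(T)$.
\item[(S4)] If $P$ consists of atoms and rules $a\leftarrow b$ between atoms, then $S(P)$ consists of the least model of $P$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{unique}
Let $L\subseteq\SQHT$. The $L$-safe sets form the least $L$-semantics, and the answer sets form the greatest. Consequently, there is exactly one $L$-semantics if and only if $\Cas\subseteq L$.
\end{theorem}

\section{Conclusions and Related Work}\label{concl}

We have determined the intermediate predicate logics whose safe beliefs, or completions, are the first-order answer sets. We have also determined when two propositional logics give the same first-order semantics. The propositional theorems of \citet{Pea99} and \citet{ONA04,ONA05} depend on a principle that is provable over finite domains, and Casari's formula is exactly that principle.

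The closest earlier work beyond the propositional case is that of \citet{CDF26}. They extend safe beliefs to temporal theories and prove invariance for temporal logics given by Kripke frames of bounded depth. Casari's formula holds on frames of bounded depth. Corollary~\ref{noprop} shows that, in predicate logic, the propositional axioms of such frames cannot replace it. That least predicate extensions can be weaker than their Kripke semantics has been known since \citet{Ono73}.

First-order and infinitary deductive systems for here-and-there have been developed to characterize strong equivalence \citep{LPV07,HLPV17}, including systems with an $\omega$-rule \citep{FL23}. Casari's formula has been studied in connection with scattered toposes \citep{EJP00} and provability interpretations \citep{BBI}. Its reading as a relative double negation shift is not new. Lemma~\ref{sat} adapts Henkin's construction for $\omega$-logic, and Lemma~\ref{kalmar} below uses Kalm\'ar's method. Example~\ref{pigeon} uses the saturation technique of \citet{EG95}. The auxiliary program in the proof of Theorem~\ref{unique} comes from \citet{LPV01}. \citet{BD97} characterized the stable semantics of disjunctive programs by a different set of postulates.

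Theorem~\ref{separation} compares logics of the form $\Q X$. We leave open a description of when two arbitrary intermediate predicate logics have the same safe beliefs.

\appendix
\section{Appendix: Proofs}

\subsection{Basic Results}

\begin{lemma}\label{basic}
For every $L$, every base and every set $M$ of atoms:
\begin{enumerate}
\item[(a)] $M\cup\neg\wt M$ derives $F$ if $M\models F$, and derives $\neg F$ otherwise.
\item[(b)] If $M\models F$, then $\Bel(M)\vdash_L\tau\to F$. Otherwise $\Bel(M)\cup\{\nn\tau\}\vdash_L\neg F$.
\item[(c)] $M$ is $L$-safe for $T$ if and only if $M\models T$ and $T\cup\Bel(M)\vdash_L\tau$.
\item[(d)] $M$ is an $L$-completion of $T$ if and only if it is $L$-safe for $T\cup\{\nn\tau\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is an induction on $F$. The $\omega$-rules handle true universal and false existential sentences.

The set $\Bel(M)\cup\{\tau\}$ derives $M\cup\neg\wt M$. So $\Bel(M)$ derives $\tau\to F$ or $\tau\to\neg F$, according to the truth value of $F$. The latter, with $\nn\tau$, gives $\neg F$. This proves (b).

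If $M$ is safe, then (a) and consistency give $M\models T$, and (a) also gives a derivation of $\tau$. Conversely, if $M\models T$, then $T\cup\Bel(M)$ is consistent, and if it derives $\tau$, it derives $M$. This proves (c).

By (b), the sets $\Neg(M)$ and $\Bel(M)\cup\{\nn\tau\}$ derive each other. This proves (d).
\end{proof}

\begin{lemma}\label{kalmar}
Let $H\subseteq M$, and suppose that $U$ derives $\Bel(M)$, $\nn\tau$, $H$, and $a\to\tau$ for every $a\in M\setminus H$. Then $U\vdash_L F$ if $(H,M)\models F$, and $U\vdash_L F\to\tau$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $F$. If $M\not\models F$, then $U$ derives $\neg F$ by Lemma~\ref{basic}(b), and hence $F\to\tau$. So assume $M\models F$, in which case $U$ derives $\tau\to F$. The cases of atomic sentences, $\land$ and $\lor$ are immediate. The quantifier cases follow from the quantifier axioms and the $\omega$-rules.

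Let $F$ be $G\to G'$. If $(H,M)\models F$, then $U$ derives $G'$ or $G\to\tau$. In the second case it derives $G\to F$. In both cases it derives $F$. If $(H,M)\not\models F$, then $U$ derives $G$ and $G'\to\tau$, and hence $F\to\tau$.
\end{proof}

\subsection{Proofs about the characterization of answer sets}

\begin{proof}[Proof of Lemma~\ref{shift}]
Under the assumption $t\leftrightarrow\forall x\,F$, the first conjunct of $(*)$ is equivalent to $\kappa$ with $F$ in place of $p$. Casari's formula then yields $\forall x\,F$, and so $t$. If $\nn t$ is available, so is $\nn\forall x\,F$, and the axiom of $\wCas$ suffices.

Let $\Cas\subseteq L$. By the $\omega$-rule and $(*)$ with $t=\bot$, an $L$-closed set that contains $\nn F(d)$ for all $d$ also contains $\nn\forall x\,F$. Starting from the theorems $\nn(a\lor\neg a)$ and adding one quantifier at a time, we obtain the double negation of each conjunct of $\tau$. This gives $\nn\tau$.
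\end{proof}

\begin{proof}[Proof of Lemma~\ref{sat}]
Call a sentence $C$ \emph{good} if $C\to t\notin\Theta$. Enumerate all sentences as $G_0,G_1,\dots$. We define good sentences $C_n$, starting with $C_0=\top$.

Given $C_n$, put $C=C_n\land G_n$ if this sentence is good, and say that $G_n$ is \emph{accepted}. Otherwise put $C=C_n$, and note that $C\to(G_n\to t)\in\Theta$. Now define $C_{n+1}$ as follows.
\begin{itemize}
\item If $G_n=\exists x\,F$ is accepted, then $C\land F(d)$ is good for some $d$. Otherwise the second $\omega$-rule would give $\exists x\,F\to(C\to t)\in\Theta$, and so $C\to t\in\Theta$. Let $C_{n+1}=C\land F(d)$.
\item If $G_n=\forall x\,F$ and $C\land(F(d)\to t)$ is good for some $d$, let $C_{n+1}$ be this conjunction.
\item In all other cases let $C_{n+1}=C$.
\end{itemize}
Put $\Delta=\{G: C_n\to G\in\Theta\text{ for some }n\}$. This set contains $\Theta$, is closed under modus ponens, omits $t$, and satisfies (1). Every member of $\Delta$ is accepted, since otherwise $t\in\Delta$. This gives (2).

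For (3), let $G_n=\forall x\,F$ and suppose that every $F(d)$ is in $\Delta$. No sentence $F(d)\to t$ was added by the second clause at stage $n$, since $t\notin\Delta$. So $C\to((F(d)\to t)\to t)\in\Theta$ for every $d$. The first $\omega$-rule gives $\forall x\,((F\to t)\to t)\in\Delta$. If $\forall x\,F\notin\Delta$, then $\forall x\,F\to t\in\Delta$ by (1). Together with $t\to\forall x\,F$ and $(*)$, this gives $t\in\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{truth}]
As $\tau\notin\Delta$, also $\bot\notin\Delta$. So $\Delta$ contains no sentence false in $M$, and in particular $H\subseteq M$. We show by induction that $F\in\Delta$ if and only if $(H,M)\models F$. If $M\not\models F$, both sides fail. So assume $M\models F$, which gives $\tau\to F\in\Delta$.

Atomic sentences and conjunctions are immediate. If neither disjunct of a disjunction is in $\Delta$, then both imply $\tau$ by (1), so the disjunction is not in $\Delta$. This settles disjunctions. The quantifier cases follow from (2), (3) and the quantifier axioms.

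Let $F$ be $G\to G'$. By induction, $(H,M)\models F$ if and only if $G\notin\Delta$ or $G'\in\Delta$. This condition holds if $F\in\Delta$, by modus ponens. Conversely, $G'\in\Delta$ gives $F\in\Delta$. If $G\notin\Delta$, then $G\to\tau\in\Delta$, so $G\to F\in\Delta$, and again $F\in\Delta$.

Finally, $\tau\notin\Delta$ gives $(H,M)\not\models\tau$, so $H\neq M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{conserv}]
Let $\Theta$ be the set of sentences that become members of $L$ when their names are replaced by distinct new variables. It contains all instances of $L$ and is closed under modus ponens. Suppose that $C\to F(d)\in\Theta$ for all $d$. Choose $d$ occurring in neither $C$ nor $F(x)$. Generalization on the corresponding variable gives $C\to\forall x\,F\in\Theta$. The other $\omega$-rule is treated in the same way. So $\Theta$ is $L$-closed, and there are no built-in literals to consider.
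\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Soundness.} Let $L\subseteq\SQHT$ and let $M$ be an $L$-completion of $T$. Then $M\models T$ by Lemma~\ref{basic}. Any pair $(H,M)$ satisfying $T$ also satisfies $\Neg(M)$, and hence every atom of $M$. So $M$ is an answer set. This covers safe sets as well, and it does not use countability.

\emph{Completeness.} Let $M$ be an answer set of $T$. In case (i), let $\Theta$ be the set of consequences of $T\cup\Bel(M)$. In case (ii), let it be the set of consequences of $T\cup\Bel(M)\cup\{\nn\tau\}$. In both cases $\Theta$ contains $\nn\tau$ and shifts at $\tau$, by Lemma~\ref{shift}.

Suppose $\tau\notin\Theta$, and take $\Delta$ from Lemma~\ref{sat}. By Lemma~\ref{basic}(b), Lemma~\ref{truth} applies. It gives $H\subsetneq M$ with $(H,M)\models T$, a contradiction. So $\tau\in\Theta$, and Lemma~\ref{basic}(c,d) shows that $M$ is safe, or a completion, respectively.

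\emph{Necessity of the upper bound.} Let $\theta\in L\setminus\SQHT$ be a sentence, and treat its predicate letters as intensional. By the L\"owenheim--Skolem theorem, some pair $(H,M)$ over a countable pure base refutes $\theta$. As $\theta$ is classically valid, $H\neq M$. Both $M$ and $(H,M)$ satisfy $\theta\to\tau$, so $M$ is not an answer set of this sentence. But $\theta\to\tau\vdash_L\tau$, so $M$ is both safe and a completion.

\emph{Necessity of the lower bound.} Take a countably infinite pure base and the set $M$ of all atoms $p(d)$. It is an answer set of $\{\kappa\}$, by Example~\ref{cofinite}. Observe that $\kappa$ derives $\Bel(M)$: from $\neg p(d)$ we get $p(d)\to\forall y\,p(y)$, then $\forall y\,p(y)$, and then a contradiction.

If $M$ is safe, it follows that $\kappa\vdash_L\forall y\,p(y)$. By the deduction theorem and Lemma~\ref{conserv}, Casari's formula is in $L$. If $M$ is a completion, we use that $\nn\forall y\,p(y)$ implies $\nn\tau$. Lemma~\ref{basic}(d) then gives $\{\kappa,\nn\forall y\,p(y)\}\vdash_L\forall y\,p(y)$, and so $\wCas\subseteq L$.
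\end{proof}

\subsection{Proofs about the dependence on the logic}

\begin{proof}[Proof of Lemma~\ref{algebra}]
\emph{Step 1: preliminaries.} Put $e=\bigwedge_i(b_i\lor\neg b_i)$, so that $\nn e=1$. The quotient of $\bB$ by the filter generated by $e$ is generated by complemented elements, so it is Boolean. Hence $e\neq1$ and $e\le b\lor\neg b$ for all $b\in\bB$. In particular,
\begin{equation}\label{dense}
e\land\nn b\le b \qquad (b\in\bB).
\end{equation}
Let $\Reg$ be the Boolean algebra of elements $b$ with $\nn b=b$. Its meets are those of $\bB$, and $\nn$ is a homomorphism from $\bB$ onto $\Reg$. So $\Reg$ is finitely generated and hence finite. Let $k$ be its number of atoms.

Let $R$ be the complete Boolean algebra of regular open subsets of $\QQ$. The complement $-r$ of $r\in R$ is $\QQ$ minus the closure of $r$. For each $x\in\QQ$, choose $k$ disjoint members of $R$ that have $x$ in their closures. Extend each of them, together with the regular open neighbourhoods of $x$, to an ultrafilter of $R$. These $k$ ultrafilters are distinct, so they define a surjective homomorphism $\rho_x\colon R\to\Reg$. It satisfies $\rho_x(r)=1$ for $x\in r$, and $\rho_x(r)=0$ for $x\in-r$.

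\emph{Step 2: the algebra.} Let $\bA$ consist of the functions $f\colon\QQ\to\bB$ such that
\begin{enumerate}
\item[(A1)] for some $r\in R$, we have $\nn f(x)=\rho_x(r)$ for all $x$;
\item[(A2)] $f$ takes only the values $0$ and $1$ on some dense open set.
\end{enumerate}
Both conditions are preserved by the pointwise operations, so $\bA$ is a subalgebra of $\bB^\QQ$.

If $f\le h$, and $r$ and $s$ witness (A1) for $f$ and $h$, then $r\subseteq s$. Otherwise a point of $r\cap-s$ would give $1\le0$. In particular the witness is unique, and we call it $r_f$. The function $f$ is $0$ on $-r_f$, and it is $1$ on a dense open subset of $r_f$.

\emph{Step 3: suprema and infima.} Let $S\subseteq\bA$ be nonempty, and suppose that all its members take their values in one finite set $W\subseteq\bB$. Then the pointwise joins and meets of $S$ are finite ones.

For the supremum, put
\[
g(x)=\bigvee_{h\in S}h(x),\qquad r=\bigvee_{h\in S}r_h\ \text{ in } R,\qquad f(x)=g(x)\lor(e\land\rho_x(r)).
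\]
Since $h(x)\le\rho_x(r)$ for every $h\in S$, we have $\nn f(x)=\rho_x(r)$. The function $f$ is $0$ on $-r$, and it is $1$ on a dense open subset of $\bigcup_h r_h$, which is dense in $r$. So $f\in\bA$, and $f$ is an upper bound of $S$. If $u\in\bA$ is any upper bound, then $u\ge g$ and $r_u\supseteq r$. By \eqref{dense}, $u(x)\ge e\land\rho_x(r_u)\ge e\land\rho_x(r)$. So $u\ge f$.

For the infimum, put $g(x)=\bigwedge_{h\in S}h(x)$. Let $U$ be the interior of $\{x:g(x)=1\}$, let $r$ be the interior of the closure of $U$, and put
\begin{equation}\label{inf}
f(x)=g(x)\land\rho_x(r).
\end{equation}
For $h\in S$, the set $U$ is disjoint from $-r_h$, so $r\subseteq r_h$. Thus $\rho_x(r)\le\nn h(x)$ for all $h\in S$. As the meet defining $g(x)$ is finite, $\rho_x(r)\le\nn g(x)$. Hence $\nn f(x)=\rho_x(r)$. The function $f$ is $1$ on $U$ and $0$ on $-r$, so $f\in\bA$, and $f$ is a lower bound of $S$. If $u\in\bA$ is any lower bound, then $g=1$ on a dense open subset of $r_u$, so $r_u\subseteq r$. Hence $u(x)\le g(x)\land\rho_x(r_u)\le f(x)$.

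In both cases $f$ takes its values in the sublattice generated by $W\cup\{e\}\cup\Reg$. This sublattice is finite, because $\bB$ is distributive, and it depends only on $W$.

\emph{Step 4: the valuation.} For $y\in\QQ$, let $\delta_y$ take the value $e$ at $y$ and $1$ elsewhere. For each $i$ and $z$, choose $r\in R$ with $\rho_z(r)=\nn b_i$, and define
\[
a_{i,z}(z)=b_i,\qquad a_{i,z}(x)=\rho_x(r)\quad(x\neq z).
\]
These functions belong to $\bA$. Give the atom $p_i(z,y)$ the value $a_{i,z}\lor\delta_y$. Since $\nn\delta_y=1$, part (b) holds.

All these functions take their values in one finite subset of $\bB$. By Step 3 and induction on a formula, all closed instances of the formula have values, and these values are functions into one finite subset of $\bB$. The same induction works in $\bA^+$: the new element is ignored in suprema and absorbs infima. This proves (a).

For (c), write $a=a_{i,z}$. The pointwise meet of the functions $a\lor\delta_y$ is $g(x)=a(x)\lor e$. It is $1$ on a dense open subset of $r_a$, and it is $e\neq1$ on $-r_a$. So $r=r_a$ in \eqref{inf}, and by \eqref{dense} the infimum is
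\[
f(x)=(a(x)\lor e)\land\nn a(x)=a(x).
\]

For (d), the pointwise meet of the functions $h_z$ is nowhere $1$. So $U=r=\emptyset$ in \eqref{inf}, and the infimum is the constant function $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{separation}]
Identify the domain with $\QQ$, and let $M$ be the set of all atoms.

(i) If $X\subseteq Y$, the claim follows from Lemma~\ref{basic}(c). Otherwise take $\theta\in X\setminus Y$. Then $M\models T_\theta$ and $T_\theta\vdash_{\Q X}\tau$, so $M$ is $\Q X$-safe for $T_\theta$.

There is an algebra $\bB$ validating $Y$, generated by elements $b_1,\dots,b_m$ with $\theta(b_1,\dots,b_m)\neq1$. It is not Boolean, because $\theta$ is a classical tautology. Apply Lemma~\ref{algebra}. The algebra $\bA$ validates $Y$, being a subalgebra of a power of $\bB$. By (c) and (d), $\sigma_\theta$ has value $0$, so $T_\theta$ has value $1$. By (b), so has $\Bel(M)$. Some $b_i$ differs from $1$, so by (c) some atom has a value other than $1$. Hence $M$ is not $\Q Y$-safe.

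(ii) For every set $N$ of atoms and every sentence $F$, the set $\Neg(N)$ contains $\neg F$ or $\nn F$. So a $\Q X$-closed set containing $\Neg(N)$ contains every sentence $\neg F\lor\nn F$. By induction on proofs, using the $\omega$-rule for generalization, it contains every instance of $\Q(X+\KC)$. Thus $X$ and $X+\KC$ give the same completions, and we may assume that $X$ and $Y$ contain $\KC$. If $X\subseteq Y$, the claim follows from Lemma~\ref{basic}(c,d).

Otherwise take $\theta\in X\setminus Y$. Choose a subdirectly irreducible algebra $\bC$ validating $Y$, and an assignment to the variables of $\theta$ that refutes $\theta$ and generates $\bC$. Replace the variables of value $0$ by $\bot$; the resulting formula is still in $X$. So we may assume that the values $b_1,\dots,b_m$ of the variables are nonzero.

In $\bC$ the element $1$ is join irreducible. By weak excluded middle, $\neg c=0$ for every $c\neq0$. It follows that the nonzero elements are generated from the $b_i$ and $1$ by $\land,\lor,\to$, and that $\bigwedge_i b_i$ is the least of them. So they form a Heyting algebra $\bB$ generated by the $b_i$, and $\bC=\bB^+$.

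Suppose first that $\bB$ is Boolean. Then $\bC$ validates $\G_3$, so $\theta\notin\G_3$. Hence $X$ is classical, while $Y\subseteq\G_3$. For a propositional atom $a$, the set $\{a\}$ is a $\Q X$-completion of $\{a\to a\}$. It is not an answer set, so it is not a $\Q Y$-completion.

Suppose now that $\bB$ is not Boolean. As before, $M$ is a $\Q X$-completion of $T_\theta$. Apply Lemma~\ref{algebra} and evaluate in $\bA^+$. This algebra embeds in $\bC^\QQ$, by sending the new element to the constant function with value the zero of $\bC$. So it validates $Y$.

The sentences true in $M$ are exactly those with a value in $\bA$. Hence $\Neg(M)$ has value $1$, and the values of $\tau$ and of all instances of $\theta$ lie in $\bA$. By (c) and (d), the value of $\sigma_\theta$ is the least element of $\bA$. So $\sigma_\theta\to\tau$ has value $1$. Again some atom does not have value $1$, and $M$ is not a $\Q Y$-completion.
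\end{proof}

\begin{proof}[Proof of Corollary~\ref{noprop}]
If the $\Q X$-safe sets were the answer sets, Theorem~\ref{main} would give $\Q X\subseteq\SQHT$, and so $X\subseteq\G_3$. Example~\ref{cofinite} excludes this.

For completions, write $t$ for $\forall y\,p(y)$. The logic $\Q\G_3$ proves $p(x)\lor(p(x)\to t)\lor\neg t$. Given $\kappa$ and $\nn t$, each disjunct implies $p(x)$. So $\wCas\subseteq\Q\G_3\subseteq\SQHT$, and the $\Q\G_3$-completions are the answer sets. If $X+\KC=\G_3$, then $\Q X$ has the same completions over every base, by the first paragraph of the proof of Theorem~\ref{separation}(ii). Otherwise that theorem shows that its completions differ.
\end{proof}

\subsection{Proofs about minimal models and other consequences}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Suppose $T\cup\neg\wt M\Vdash_L M$. Then this set derives $\Bel(M)$, so $M$ is safe and hence an answer set. Any model $N\subseteq M$ of $T$ satisfies $\neg\wt M$, and so contains $M$ by soundness. Thus $M$ is minimal.

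Conversely, let $M$ be a min-answer set. By Theorem~\ref{main}, it suffices to derive $\nn a$ from $T\cup\neg\wt M$ for each $a\in M$. If this fails, the consequences of $T\cup\neg\wt M\cup\{\neg a\}$ form an $L$-closed set omitting $\bot$. Apply Lemmas~\ref{shift} and~\ref{sat} with $t=\bot$, and let $N$ be the set of atoms in $\Delta$. Conditions (1)--(3) show, by induction, that $\Delta$ is the set of sentences true in $N$. So $N\subseteq M\setminus\{a\}$ is a model of $T$, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finitary}]
If a base satisfies $\Gamma$ and describes $M$, then every pair $(H,M)$ satisfies $\Gamma\cup\Lambda$. So if $\tau$ is provable and $(H,M)\models T$, soundness gives $H=M$.

Suppose that $\tau$ is not provable. Add countably many new constants, and let $D$ be the algebra of closed terms. Let $\Theta$ be the set of sentences with finite proofs from $T\cup\Gamma\cup\Lambda$. It is $L$-closed over $D$, by generalization on an unused constant. Take $\Delta$ from Lemmas~\ref{shift} and~\ref{sat} with $t=\tau$.

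By (1), if a disjunction is in $\Delta$, so is one of its disjuncts. By (2) and the excluded middle axioms in $\Lambda$, the sentences of $\Delta$ without intensional predicates form a complete classical theory with witnesses in $D$. They are therefore the sentences true in a base with domain $D$. This base satisfies $\Gamma$ and describes a set $M$.

Let $\hat F$ result from $F$ by replacing every $p$ by $\hat p$. Since $\tau$ and $\Lambda$ prove $p(\bar x)\leftrightarrow\hat p(\bar x)$, we have $\tau\to(F\leftrightarrow\hat F)\in\Theta$. If $M\models F$, then $\hat F\in\Delta$, so $\tau\to F\in\Delta$. Otherwise $\neg\hat F\in\Delta$, so $\tau\to\neg F\in\Delta$, and $\nn\tau$ gives $\neg F\in\Delta$. By Lemma~\ref{truth}, $(H,M)\models T$ for some $H\subsetneq M$. If equality is present, it is interpreted by a congruence that respects $H$ and $M$, and we pass to the quotient. So some base satisfying $\Gamma$ describes a set that is not an answer set.
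\end{proof}

\begin{proof}[Proof of Theorem~\ref{uncountable}]
(i) Take the domain $\omega_1$, with equality and a built-in predicate $n$ true of the natural numbers. Let $T$ be
\[
\forall x\,\exists y\,(n(y)\land f(x,y)),\qquad
w\leftarrow f(x,y)\land f(x',y)\land x\neq x',\qquad
f(x,y)\leftarrow w.
\]
The set $M$ of all atoms is an answer set, because there is no injection of $\omega_1$ into $\omega$. Over a countable domain $E$ with $\omega\subseteq E\subseteq\omega_1$, the set $M_E$ of all atoms is not an answer set: the graph of an injection of $E$ into $\omega$ provides a set $H$.

Suppose that $T\cup\Bel(M)\vdash_L\tau$ with $L\subseteq\SQHT$. The derivable sentences are generated in well-ordered stages. For each of them, fix a justification from earlier stages. Start with the sentence $\tau$ and the elements of $\omega$. Repeatedly collect all elements named in collected sentences, and all premises in the justifications of collected sentences. For an $\omega$-rule, collect only the premises indexed by collected elements.

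After $\omega$ rounds we have a countable set $E$ of elements and a countable set of sentences. By induction on stages, each of these sentences is derivable over $E$ from $T\cup\Bel(M_E)$. So $M_E$ is safe over $E$, which contradicts soundness.

(ii) The case rule is sound for pairs. Indeed, if $(H,M)$ satisfies $T$, so does $(M,M)$. Whichever of these two pairs satisfies $\forall\bar x\,(F\lor G)$ satisfies one of the sets of cases, and hence $C$. The soundness argument of Theorem~\ref{main} therefore applies to $\vdash_L^+$. It also shows that $T\cup\Bel(M)$ is consistent when $M\models T$.

Let $M$ be an answer set, and put $U=T\cup\Bel(M)$. For every set $H$ of atoms we claim that
\[
U\cup H\cup\{a\to\tau: a\notin H\}\vdash_L\tau.
\]
If $H\not\subseteq M$, the left side is inconsistent. If $H=M$, use Lemma~\ref{basic}(a). If $H\subsetneq M$, some $F\in T$ fails in $(H,M)$, and Lemmas~\ref{shift} and~\ref{kalmar} give $F\to\tau$. This proves the claim.

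Let $E_p$ be $\forall\bar x\,(p(\bar x)\lor(p(\bar x)\to\tau))$. Applying the case rule once for each intensional predicate, we get $U\vdash_L^+\bigwedge_pE_p\to\tau$.

It remains to derive $(E_p\to\tau)\to\tau$ for each $p$, since these sentences then yield $\tau$, and so $M$. For an atom $a$, the sentence $((a\lor(a\to\tau))\to\tau)\to\tau$ is an intuitionistic theorem. Next, suppose that $\tau\to\forall x\,F$ and all sentences $(F(d)\to\tau)\to\tau$ are derivable. Then the $\omega$-rule and $(*)$ give $(\forall x\,F\to\tau)\to\tau$. As $\tau$ implies $E_p$, we can add the quantifiers of $E_p$ one at a time in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Answer sets satisfy (S1) by soundness, and (S2)--(S4) by their definition. For (S3), note that a negated sentence true in $M$ is true in every pair $(H,M)$. Safe sets satisfy (S1) and (S2) by Lemma~\ref{basic}(c). They satisfy (S3) because constraints $\neg a$ and $\nn a$ true in $M$ belong to $\Bel(M)$. They satisfy (S4) because the least model is derivable and is the only answer set.

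Let $S$ be any $L$-semantics. If $M$ is safe for $T$, then $T\cup\Bel(M)$ and $M\cup\neg\wt M$ derive each other. By (S4) and (S2), $M\in S(M\cup\neg\wt M)$. By (S1) and (S3), $M\in S(T)$.

Now let $M\in S(T)$, and suppose that $(H,M)\models T$ with $H\subsetneq M$. Put
\[
P=H\cup\{a\leftarrow b: a,b\in M\setminus H\}.
\]
For each $a\in M\setminus H$, the set $P\cup\Bel(M)$ derives $a\to\tau$, by Lemma~\ref{basic}(a). It also contains $\nn a$, so it derives $\nn\tau$. By Lemma~\ref{kalmar}, it derives $T$. Using (S2), (S1), (S3) and (S4) in turn, we obtain
\[
M\in S(T\cup P\cup\Bel(M))=S(P\cup\Bel(M))\subseteq S(P)=\{H\},
\]
a contradiction. So $M$ is an answer set. The last assertion of the theorem now follows from Theorem~\ref{main}(i).
\end{proof}

\end{document}
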